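\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dp}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\Htil}{\widetilde H}
\newcommand{\mv}{\mathbf v}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kk}{\mathcal K}
\newcommand{\km}{\mathcal M}
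\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kt}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\isomor}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[A short proof of the Infinitesimal Derived Torelli Theorem]{A short proof of the Infinitesimal Derived Torelli Theorem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Fourier--Mukai kernels, Hochschild cohomology, obstructions}

\begin{abstract}
Macr\`i and Stellari showed that Fourier--Mukai equivalences between first order deformations of projective K3 surfaces, including noncommutative and twisted ones, are detected by isometries of infinitesimal Mukai lattices. We deduce their theorem from the undeformed one by a trace argument, applied once to the kernel and once to the diagonal. The proof does not need the functoriality of Hochschild homology, the computation of its Mukai pairing, or the classification of deformations of abelian categories.
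\end{abstract}

\maketitle

\section{Introduction}

The derived category of a projective K3 surface $X$ is governed by the Mukai lattice $\Htil(X,\ZZ)$. By the Derived Torelli Theorem, the maps between Mukai lattices that come from derived equivalences are exactly the orientation preserving Hodge isometries.

Both sides of this correspondence can be deformed along a Hochschild class $v\in\HH^2(X)$. Toda \cite{To} constructed a category $\Db(X,v)$, linear over $\CC[\epsilon]/(\epsilon^2)$. Kernels of functors $\Db(X_1,v_1)\to\Db(X_2,v_2)$ are perfect complexes on the deformation of $X_1\times X_2$ along $-J(v_1)\boxplus v_2$, where $J$ is a sign involution. Macr\`i and Stellari attached to $v$ an infinitesimal Mukai lattice $\Htil(X,v,\ZZ)$ and proved the following result \cite[Thm.\ 1.1]{MS}. The definitions are recalled in Sections \ref{subsec:Hoch}, \ref{subsec:cat} and \ref{subsec:proof1}.

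\begin{thm}[Macr\`i--Stellari]\label{thm:main1}
For $i=1,2$, let $X_i$ be a complex projective K3 surface and $v_i\in\HH^2(X_i)$. The two conditions below are equivalent.
\begin{itemize}
\item[(i)] Some $\widetilde\ke\in\Dp(X_1\times X_2,-J(v_1)\boxplus v_2)$ is the kernel of an equivalence
\[\Phi_{\widetilde\ke}:\Db(X_1,v_1)\isomor\Db(X_2,v_2).\]
\item[(ii)] There is an effective Hodge isometry
\[g:\Htil(X_1,v_1,\ZZ)\isomor\Htil(X_2,v_2,\ZZ)\]
which preserves the orientation.
\end{itemize}
\end{thm}

The proof in \cite{MS} follows $v_1$ through the maps that an equivalence induces on Hochschild cohomology, on Hochschild homology and on singular cohomology. Its main step is the comparison of the last two maps \cite[Thm.\ 1.2]{MS}. This rests on the functoriality and adjointness properties of Hochschild homology \cite{CW}, and on the formula of Markarian and Ramadoss for its Mukai pairing \cite{Ma,Ra1}. The later treatment of the comparison in \cite{Ra2} also uses that formula. On the categorical side, \cite{MS} uses Toda's theorem on deforming equivalences \cite[Thm.\ 4.7]{To}, together with a converse drawn from the classification of deformations of abelian categories \cite{LV}.

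\smallskip

We give a proof that uses none of these results. A class $v\in\HH^2(X)$ acts on $\HH_*(X)\cong H^*(X,\CC)$ by an operator $a\mapsto v\cdot a$. It also gives an element of $\Ext^2(\kf,\kf)$ for each $\kf\in\Db(X)$. In particular, $-J(v_1)\boxplus v_2$ gives a class $\ob_\ke(v_1,v_2)\in\Ext^2(\ke,\ke)$ for each kernel $\ke$, and this class is the obstruction to deforming $\ke$. The only link with cohomology that we need is the following.

\begin{thm}\label{thm:main2}
Let $X_1,X_2$ be smooth projective varieties, $v_i\in\HH^2(X_i)$ and $\ke\in\Db(X_1\times X_2)$. If $\ob_\ke(v_1,v_2)=0$, then the cohomological transform $(\Phi_\ke)_H$ satisfies
\[
(\Phi_\ke)_H(v_1\cdot a)=v_2\cdot(\Phi_\ke)_H(a)\qquad\text{for all }a\in H^*(X_1,\CC).
\]
\end{thm}

The proof takes a few lines. Taking traces gives this identity with $v_1$ replaced by an operator which does not depend on $\ke$. One then identifies the operator by taking for $\ke$ the structure sheaf of the diagonal. In particular, we never need a formula for $v\cdot a$, such as the one provided by \cite{CRV}.

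\smallskip

For equivalences, the statement of Theorem \ref{thm:main2} is implicit in \cite{MS}; see \cite[Sect.\ 6]{AT} for fully faithful functors. The contribution of this paper is the direct route to it, and the ingredients have precedents. The trace step is the Hochschild form of the semiregularity principle of \cite{BF}, and a version for polyvector fields is proved by Huang \cite{Hua}. Rienks \cite{Ri} applies semiregularity to kernels along commutative deformations. Testing on the diagonal is used by Ramadoss \cite{Ra2} to compare two pairings on Hochschild homology.

Besides standard facts on Fourier--Mukai functors \cite{Huy} and the constructions needed to state Theorem \ref{thm:main1}, we quote two theorems, both of which are also used in \cite{MS}. One is C\u ald\u araru's description of the Chern character (Theorem \ref{thm:ch}). The other is the undeformed Derived Torelli Theorem (Theorem \ref{thm:DTT}), which cannot be avoided (Remark \ref{rmk:needed}). The obstruction criterion for complexes is due to Toda and Lowen, and Appendix \ref{sec:app} gives a direct proof of it.

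\smallskip

All varieties are smooth and projective over $\CC$. Functors between derived categories are derived, and $p_1,p_2$ are the projections of a product.

\section{Hochschild classes acting on singular cohomology}

In this section we record two formal properties of the Hochschild--Kostant--Rosenberg isomorphism and then prove Theorem \ref{thm:main2}.

\subsection{The Hochschild structure}\label{subsec:Hoch}

Let $\Delta:X\to X\times X$ be the diagonal, $S_X=\omega_X[\dim X]$ and $S_\Delta^{\pm1}=\Delta_*S_X^{\pm1}$. As in \cite{Ca}, put
\[
\begin{split}
\HH^i(X)&=\Hom(\ko_\Delta,\ko_\Delta[i])\cong\Hom(\Delta^*\ko_\Delta,\ko_X[i]),\\
\HH_i(X)&=\Hom(S_\Delta^{-1}[i],\ko_\Delta)\cong\Hom(\ko_X[i],\Delta^*\ko_\Delta).
\end{split}
\]
A class $u\in\HH^*(X)$ acts on $\HH_*(X)$ by composition with $u$ in the first description, and with $\Delta^*u$ in the second.

Resolve $\ko_\Delta$ by the completed bar complex \cite{Ye}. The maps
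\begin{equation}\label{eqn:hkr}
h^q(a_0\otimes\dots\otimes a_{q+1})=\frac1{q!}\,a_0a_{q+1}\,da_1\wedge\dots\wedge da_q
\end{equation}
define a morphism $h_X:\ko_\Delta\to\Delta_*\bigoplus_q\Omega^q_X[q]$. Its adjoint $\Delta^*\ko_\Delta\to\bigoplus_q\Omega_X^q[q]$ is the Hochschild--Kostant--Rosenberg isomorphism, which induces
\[
I^\HKR:\HH^n(X)\isomor\bigoplus_{p+q=n}H^p(X,\wedge^q\kt_X),\qquad
I_\HKR:\HH_n(X)\isomor\bigoplus_{q-p=n}H^p(X,\Omega_X^q).
\]
The involution $J$ of $\HH^2(X)$ corresponds under $I^\HKR$ to the sign $(-1)^q$ on $H^p(X,\wedge^q\kt_X)$. We identify Hodge cohomology with $H^*(X,\CC)$ in the usual way, so that products and Chern classes correspond, and we set $I_K=\sqrt{\td(X)}\wedge I_\HKR$. The action in Theorem \ref{thm:main2} is
\[
u\cdot a:=I_K\bigl(u\circ I_K^{-1}(a)\bigr),\qquad u\in\HH^2(X),\quad a\in H^*(X,\CC).
\]

A morphism $\nu$ in $\Db(X\times X)$ induces a natural transformation of Fourier--Mukai functors, whose value at $\kf\in\Db(X)$ we call $\nu_\kf$. Thus $(\nu\circ\nu')_\kf=\nu_\kf\circ\nu'_\kf$, and $u_\kf\in\Ext^2(\kf,\kf)$ for $u\in\HH^2(X)$. By Serre duality on $X\times X$, the pairing
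\begin{equation}\label{eqn:Serre}
\Hom(\ko_\Delta[i],S_\Delta)\times\HH_{-i}(X)\to\CC,\qquad(\nu,\mu)\mapsto\Tr_{X\times X}(\nu\circ\mu)
\end{equation}
is perfect, where $\Tr$ is the Serre trace. Hence there is a unique $\ch_\HH(\kf)\in\HH_0(X)$ with
\[
\Tr_{X\times X}(\nu\circ\ch_\HH(\kf))=\Tr_X(\nu_\kf)\qquad\text{for all }\nu:\ko_\Delta\to S_\Delta.
\]

\begin{thm}[{C\u ald\u araru, \cite[Thm.\ 4.5]{Ca}}]\label{thm:ch}
The class $I_\HKR(\ch_\HH(\kf))$ is the Chern character of $\kf$. Equivalently, $I_K(\ch_\HH(\kf))$ is the Mukai vector $\mv(\kf)=\ch(\kf)\sqrt{\td(X)}$.
\end{thm}

We now pass to products. Since $\ko_{\Delta_{X_1\times X_2}}=\ko_{\Delta_{X_1}}\boxtimes\ko_{\Delta_{X_2}}$, classes $v_i\in\HH^2(X_i)$ give a class $v_1\boxplus v_2:=v_1\boxtimes1+1\boxtimes v_2$ in $\HH^2(X_1\times X_2)$. For $\ke\in\Db(X_1\times X_2)$, put
\[
\Phi_\ke=p_{2*}(\ke\otimes p_1^*(-)),\qquad
(\Phi_\ke)_H=p_{2*}(\mv(\ke)\wedge p_1^*(-)),
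\]
and
\[
\ob_\ke(v_1,v_2):=(-J(v_1)\boxplus v_2)_\ke\in\Ext^2(\ke,\ke).
\]
For $\kk\in\Db(X_2\times X_2)$, the functor with kernel $\ko_{\Delta_{X_1}}\boxtimes\kk$ sends $\ke$ to the convolution $\kk\star\ke$, the kernel of $\Phi_\kk\circ\Phi_\ke$. This is natural in $\kk$, so
\begin{equation}\label{eqn:conv}
(1\boxtimes v_2)_\ke=v_2\star\ke.
\end{equation}

The next lemma is well known; compare \cite[Sect.\ 4.2]{Lod} and \cite[Lemma 2.1(i)]{MS} for (i), and \cite[Sect.\ 5]{To} for (ii).

\begin{lem}\label{lem:formal}
{\rm(i)} We have $I^\HKR(v_1\boxplus v_2)=p_1^*I^\HKR(v_1)+p_2^*I^\HKR(v_2)$ and, for $a_i\in H^*(X_i,\CC)$,
\[
(v_1\boxplus v_2)\cdot(a_1\boxtimes a_2)=(v_1\cdot a_1)\boxtimes a_2+a_1\boxtimes(v_2\cdot a_2).
\]

{\rm(ii)} We have $\ob_{\ko_\Delta}(v,v)=0$ for all $v\in\HH^2(X)$.
\end{lem}

\begin{proof}
(i) The shuffle product maps the external product of the bar resolutions for $X_1$ and $X_2$ to the bar resolution for $X_1\times X_2$. In bidegree $(p,q)$, the $\binom{p+q}p$ signed shuffles have the same image under \eqref{eqn:hkr}, and $\binom{p+q}p\frac1{(p+q)!}=\frac1{p!\,q!}$. Therefore $h_{X_1\times X_2}=h_{X_1}\boxtimes h_{X_2}$, so $I^\HKR$ and $I_\HKR$ commute with $\boxtimes$. The same holds for $I_K$, as the Todd class is multiplicative. Both formulas follow.

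(ii) Let $s$ exchange the factors of $X\times X$. By \eqref{eqn:conv} we have $(1\boxtimes v)_{\ko_\Delta}=v$, and by symmetry $(v\boxtimes1)_{\ko_\Delta}=s_*v$. On the bar resolution, $s$ acts by reversing $a_0\otimes\dots\otimes a_{q+1}$, with the sign $(-1)^{q(q+1)/2}$. Reversing $da_1\wedge\dots\wedge da_q$ gives the sign $(-1)^{q(q-1)/2}$. Hence $s_*h^q=(-1)^qh^q$, that is, $s_*=J$ on $\HH^2(X)$. So $\ob_{\ko_\Delta}(v,v)=-J^2(v)+v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

First, for any $u\in\HH^2(X)$ and $\kf\in\Db(X)$,
\begin{equation}\label{eqn:semireg}
u_\kf=0\quad\Longrightarrow\quad u\cdot\mv(\kf)=0.
\end{equation}
Indeed, $\Tr_{X\times X}(\nu\circ u\circ\ch_\HH(\kf))=\Tr_X(\nu_\kf\circ u_\kf)=0$ for every $\nu:\ko_\Delta[2]\to S_\Delta$. As \eqref{eqn:Serre} is perfect, $u\circ\ch_\HH(\kf)=0$, and Theorem \ref{thm:ch} gives \eqref{eqn:semireg}.

Now write $\mv(\ke)=\sum_kx_k\boxtimes y_k$, so that $(\Phi_\ke)_H(a)=\sum_k\bigl(\int_{X_1}a\wedge x_k\bigr)y_k$. Since $\ob_\ke(v_1,v_2)=0$, we get from \eqref{eqn:semireg} and Lemma \ref{lem:formal}(i) that
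\begin{equation}\label{eqn:tensor}
\sum_k(J(v_1)\cdot x_k)\boxtimes y_k=\sum_kx_k\boxtimes(v_2\cdot y_k).
\end{equation}
By Poincar\'e duality, there is a unique endomorphism $T$ of $H^*(X_1,\CC)$ with
\[
\int_{X_1}T(a)\wedge x=\int_{X_1}a\wedge(J(v_1)\cdot x)\qquad\text{for all }a,x.
\]
Integrating the first factor of \eqref{eqn:tensor} against $a$ gives
\begin{equation}\label{eqn:T}
(\Phi_\ke)_H(T(a))=v_2\cdot(\Phi_\ke)_H(a).
\end{equation}

The operator $T$ depends only on $(X_1,v_1)$. By Lemma \ref{lem:formal}(ii), we may apply \eqref{eqn:T} with $(X_1,v_1,\ko_\Delta)$ in place of $(X_2,v_2,\ke)$. Since $(\Phi_{\ko_\Delta})_H=\id$ by Grothendieck--Riemann--Roch (see \cite[Sect.\ 5.2]{Huy}), this yields $T(a)=v_1\cdot a$. Substituting in \eqref{eqn:T} proves the theorem.\hfill$\Box$

\section{First order deformations}

We first restate condition (i) of Theorem \ref{thm:main1} in terms of undeformed kernels. We then compare it with condition (ii).

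\subsection{The deformed categories}\label{subsec:cat}

We recall the construction of \cite[Sect.\ 4]{To}. Put $R=\CC[\epsilon]/(\epsilon^2)$, take $u\in\HH^2(X)$, and write
\[
I^\HKR(u)=(\alpha,\beta,\gamma)\in H^2(X,\ko_X)\oplus H^1(X,\kt_X)\oplus H^0(X,\wedge^2\kt_X).
\]
Choose \v Cech representatives on a finite affine cover $\{U_i\}$, and regard polyvector fields as Hochschild cochains by means of \eqref{eqn:hkr}. Let $\ka$ be the sheaf of flat $R$-algebras with $\ka/\epsilon\ka=\ko_X$ that has $\CC$-linear splittings $s_i:\ko_{U_i}\to\ka|_{U_i}$ satisfying
\[
s_i(a)s_i(b)=s_i(ab)+\epsilon\gamma(a,b),\qquad s_i(a)-s_j(a)=\epsilon\beta_{ij}(a).
\]
A \emph{twisted module} consists of left $\ka|_{U_i}$-modules $\km_i$ and isomorphisms $\phi_{ij}:\km_i\to\km_j$ on the overlaps, with $\phi_{ki}\phi_{jk}\phi_{ij}=1-\epsilon\alpha_{ijk}$. Then $\Db(X,u)$ is the bounded derived category of coherent twisted modules. Equivalently, it consists of the objects with bounded coherent cohomology in the derived category of all twisted modules. Its perfect complexes form $\Dp(X,u)$.

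Restriction along $\ka\to\ko_X$ gives a functor $\iota_*$, which detects isomorphisms. On bounded above complexes it has the left adjoint $\iota^*=(-)\otimes_R\CC$. The objects $\iota_*\kg$, for $\kg\in\Db(X)$, generate $\Db(X,u)$ as a triangulated category, since every module $\km$ is an extension of $\km/\epsilon\km$ by $\epsilon\km$.

\begin{prop}[Toda, Lowen]\label{prop:obs}
An object $\kf\in\Db(X)$ is isomorphic to $\iota^*\widetilde\kf$ for some $\widetilde\kf\in\Dp(X,u)$ if and only if $u_\kf=0$.
\end{prop}

This comes from \cite[Sect.\ 6]{To} and \cite[Thm.\ 1.1]{Low}, and is stated in this form in \cite[Thm.\ 2.4]{MR}. A proof is given in Appendix \ref{sec:app}.

\smallskip

The class $-J(v_1)$ has components $(-\alpha_1,\beta_1,-\gamma_1)$, so it defines the algebra opposite to $\ka_1$, with the inverse twist. Hence a kernel $\widetilde\ke\in\Dp(X_1\times X_2,-J(v_1)\boxplus v_2)$ is a complex of bimodules. The associated functor $\Db(X_1,v_1)\to\Db(X_2,v_2)$ is
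\[
\Phi_{\widetilde\ke}(\km)=p_{2*}\bigl(\widetilde\ke\otimes_{p_1^{-1}\ka_1}p_1^{-1}\km\bigr).
\]
The two directions of the next statement appear separately in \cite[Prop.\ 3.3]{MS} and in the proof of \cite[Thm.\ 4.7]{To}. A single adjunction argument gives both.

\begin{prop}\label{prop:equiv}
Let $X_1,X_2$ be K3 surfaces, $\widetilde\ke$ a kernel as above and $\ke=\iota^*\widetilde\ke$. Then $\widetilde\Phi:=\Phi_{\widetilde\ke}$ is an equivalence if and only if $\Phi:=\Phi_\ke$ is an equivalence.
\end{prop}

\begin{proof}
Since $p_{2*}$ has finite cohomological dimension, both functors extend to bounded above complexes. Associativity of the tensor product gives $\widetilde\Phi\iota_*\cong\iota_*\Phi$. The composite $\widetilde\Phi\to\widetilde\Phi\iota_*\iota^*\cong\iota_*\Phi\iota^*$ is adjoint to a map $\iota^*\widetilde\Phi\to\Phi\iota^*$, namely the base change map $\widetilde\Phi(\km)\otimes_R\CC\to\widetilde\Phi(\km\otimes_R\CC)$. This is an isomorphism, because $\CC$ has a resolution by finite free $R$-modules and $\widetilde\Phi$ has finite cohomological amplitude.

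By Grothendieck duality, $\Phi$ has a right adjoint $\Psi$ of Fourier--Mukai type. Let $\eta:\id\to\Psi\Phi$ be the unit. For $\km\in\Db(X_1,v_1)$ and $\kg\in\Db(X_1)$, consider
\[
\begin{split}
\Hom(\km,\iota_*\kg)\xrightarrow{\ \widetilde\Phi\ }\Hom(\widetilde\Phi\km,\widetilde\Phi\iota_*\kg)&\cong\Hom(\Phi\iota^*\km,\Phi\kg)\\
&\cong\Hom(\km,\iota_*\Psi\Phi\kg).
\end{split}
\]
By the construction of the base change map, the first line sends a morphism with adjoint $f:\iota^*\km\to\kg$ to $\Phi(f)$. So the whole map is composition with $\iota_*\eta_\kg$. By the Yoneda lemma, it is bijective for all $\km$ exactly when $\eta_\kg$ is invertible. As the objects $\iota_*\kg$ generate, $\widetilde\Phi$ is fully faithful if and only if $\Phi$ is.

Suppose that they are fully faithful. Then $\Phi$ is an equivalence, since $X_1$ and $X_2$ have the same dimension and trivial canonical bundles \cite[Prop.\ 7.6]{Huy}. The essential image of $\widetilde\Phi$ is then a triangulated subcategory containing $\iota_*\Db(X_2)$, so $\widetilde\Phi$ is an equivalence too.
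\end{proof}

\subsection{Hodge isometries and the proof of Theorem \ref{thm:main1}}\label{subsec:proof1}

Let $X$ be a K3 surface and $\sigma$ a generator of $H^{2,0}(X)=I_K(\HH_2(X))$. The Mukai lattice $\Htil(X,\ZZ)$ is $H^*(X,\ZZ)$ with the pairing $\langle a,b\rangle=\int_X(a_2b_2-a_0b_4-a_4b_0)$, where subscripts denote degrees. It has a weight-$2$ Hodge structure with
\[
\Htil^{2,0}(X)=\CC\sigma,\qquad\Htil^{1,1}(X)=\bigoplus_pH^{p,p}(X)=I_K(\HH_0(X)).
\]
Its four positive directions are oriented by $\mathrm{Re}\,\sigma,\ \mathrm{Im}\,\sigma,\ 1-\omega^2/2,\ \omega$, for a K\"ahler class $\omega$.

\begin{thm}[Derived Torelli Theorem]\label{thm:DTT}
Let $X_1,X_2$ be projective K3 surfaces. A map $\Htil(X_1,\ZZ)\to\Htil(X_2,\ZZ)$ is of the form $(\Phi_\ke)_H$, for an equivalence $\Phi_\ke:\Db(X_1)\to\Db(X_2)$, if and only if it is an orientation preserving Hodge isometry.
\end{thm}

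This combines work of Mukai and Orlov \cite{Mu,Or}, its refinements in \cite{HLOY,Pl,HS}, and the orientation theorem of \cite{HMS}.

\begin{definition}[{\cite[Sect.\ 3.2]{MS}}]
For $v\in\HH^2(X)$, put $w=\sigma+\epsilon\,v\cdot\sigma$. The \emph{infinitesimal Mukai lattice} $\Htil(X,v,\ZZ)$ is $\Htil(X,\ZZ)\otimes\ZZ[\epsilon]/(\epsilon^2)$, with the extended pairing and the following decomposition of its complexification: the $(2,0)$-part is $Rw$, the $(0,2)$-part is $R\overline w$, and the $(1,1)$-part is their orthogonal complement.

A \emph{Hodge isometry} is an isomorphism that respects these data. It is \emph{effective} if it is the extension of scalars of a Hodge isometry $g_0$ of Mukai lattices. In that case it \emph{preserves the orientation} if $g_0$ does.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $g_0:\Htil(X_1,\ZZ)\to\Htil(X_2,\ZZ)$ be a Hodge isometry, and take $\sigma_2=g_0(\sigma_1)$. The extension of $g_0$ is a Hodge isometry exactly when it sends $w_1$ to $(1+c\epsilon)w_2$ for some $c\in\CC$, that is, when $g_0(v_1\cdot\sigma_1)=v_2\cdot\sigma_2+c\sigma_2$. The classes $v_i\cdot\sigma_i$ lie in $\Htil^{1,1}(X_i)$, which forces $c=0$. The condition is therefore
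\begin{equation}\label{eqn:period}
g_0(v_1\cdot\sigma_1)=v_2\cdot g_0(\sigma_1).
\end{equation}

By Theorem \ref{thm:DTT}, (ii) holds if and only if there is an equivalence $\Phi_\ke:\Db(X_1)\to\Db(X_2)$ such that $g_0=(\Phi_\ke)_H$ satisfies \eqref{eqn:period}. By Propositions \ref{prop:obs} and \ref{prop:equiv}, (i) holds if and only if there is an equivalence $\Phi_\ke$ with $\ob_\ke(v_1,v_2)=0$. We show that these two conditions on an equivalence $\Phi_\ke$ agree.

If $\ob_\ke(v_1,v_2)=0$, then \eqref{eqn:period} is Theorem \ref{thm:main2} with $a=\sigma_1$.

Conversely, assume \eqref{eqn:period}. The functor $(-)\star\ke:\Db(X_2\times X_2)\to\Db(X_1\times X_2)$ is an equivalence, whose inverse is convolution with the kernel of $\Phi_\ke^{-1}$. So there is $v_2'\in\HH^2(X_2)$ with $v_2'\star\ke=(J(v_1)\boxtimes1)_\ke$. By \eqref{eqn:conv}, this means that $\ob_\ke(v_1,v_2')=0$. Theorem \ref{thm:main2} and \eqref{eqn:period} now give
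\[
v_2'\cdot\sigma_2=g_0(v_1\cdot\sigma_1)=v_2\cdot\sigma_2.
\]
The nonzero morphism $I_K^{-1}(\sigma_2):S_\Delta^{-1}[2]\to\ko_\Delta$ is invertible, because $S_\Delta^{-1}[2]\cong\ko_\Delta$ and $\Hom(\ko_\Delta,\ko_\Delta)=\CC$. Hence $v_2'=v_2$, and $\ob_\ke(v_1,v_2)=0$.
\end{proof}

\begin{remark}\label{rmk:needed}
Theorem \ref{thm:main1} contains both directions of Theorem \ref{thm:DTT} for Hodge isometries. Indeed, given a Hodge isometry $g_0$, choose $v_1$ very general and define $v_2$ by \eqref{eqn:period}. Suppose that $g_0\circ f$ is another solution of \eqref{eqn:period}, with $f(\sigma_1)=\lambda\sigma_1$. Then $f(v_1\cdot\sigma_1)=\lambda\,v_1\cdot\sigma_1$. There are only countably many isometries, so the choice of $v_1$ forces $f=\lambda$ on $\Htil^{1,1}(X_1)$, and hence $f=\pm\id$. Now $-\id$ preserves the orientation and is induced by the shift. For this pair $(v_1,v_2)$, condition (i) thus says that $g_0$ comes from an equivalence, and condition (ii) says that $g_0$ preserves the orientation.
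\end{remark}

\appendix

\section{Obstructions to lifting complexes}\label{sec:app}

We prove Proposition \ref{prop:obs} by writing out the equations that define a lift. The use of \v Cech cochains follows \cite{To}, and the use of injectives follows \cite{Low}. The notation is that of Section \ref{subsec:cat}.

Represent $\kf$ by a complex $(F,d)$ of $\ko_X$-modules, not necessarily quasi-coherent. Let $C^{p,q,r}$ be the space of alternating \v Cech $p$-cochains with values in the sheaf of $\CC$-linear maps $\ko_X^{\otimes q}\otimes_\CC F\to F$ of degree $r$. The \v Cech differential $\delta$, the Hochschild differential $\partial$ and the graded commutator $[d,-]$ commute with one another. Our sign convention for total differentials is
\[
D_0=\partial+(-1)^q\delta,\qquad D=D_0+(-1)^{p+q}[d,-].
\]
The total complex is the complex of $\ko_X$-linear maps from the bar resolution of $F$ to its \v Cech resolution.

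By the definition of $I^\HKR$, the cocycle $\alpha+\beta+\gamma$ represents $u$ as a map from the bar resolution of $\ko_\Delta$ to its \v Cech resolution. Tensoring with $F$, we see that $u_\kf$ is represented by the cochain $c\in C^{2,0,0}\oplus C^{1,1,0}\oplus C^{0,2,0}$ given by multiplication by $\alpha_{ijk}$, $\beta_{ij}(a)$ and $\gamma(a,b)$. It satisfies $D_0c=0$ and $[d,c]=0$.

Given $\rho\in C^{0,1,0}$, $\psi\in C^{1,0,0}$ and $e\in C^{0,0,1}$, put $\widetilde F_i=(F\oplus\epsilon F)|_{U_i}$ and define $R$-linear operations by
\begin{equation}\label{eqn:lift}
s_i(a)\,m=am+\epsilon\rho_i(a,m),\quad\ \phi_{ij}(m)=m-\epsilon\psi_{ij}(m),\quad\ \tilde dm=dm+\epsilon e_i(m).
\end{equation}
Associativity of the action, $\ka$-linearity of $\phi_{ij}$ and the twisted cocycle condition read, respectively,
\[
\partial\rho=\gamma,\qquad\partial\psi-\delta\rho=\beta,\qquad\delta\psi=\alpha.
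\]
The map $\tilde d$ is $\ka$-linear, commutes with $\phi_{ij}$ and has square zero exactly when
\[
\partial e=[d,\rho],\qquad\delta e=[d,\psi],\qquad[d,e]=0.
\]
So, with $x=\rho+\psi$, the formulas \eqref{eqn:lift} define a complex $\widetilde F$ of twisted modules if and only if
\begin{equation}\label{eqn:MC}
D_0x=c,\qquad D_0e=[d,x],\qquad[d,e]=0.
\end{equation}
Together these equations say that $D(x+e)=c$.

\begin{proof}[Proof of Proposition \ref{prop:obs}]
Suppose that $\kf\cong\iota^*\widetilde\kf$. Resolve $\widetilde\kf$ by a bounded above complex $\widetilde F$ of direct sums of sheaves $j_!(\ka|_V)$, where $j:V\to X$ is an open subset contained in some $U_k$. These sheaves are flat, so $F=\widetilde F/\epsilon\widetilde F$ represents $\kf$. The maps $s_i$ split $\widetilde F\to F$ termwise over $U_i$, so $\widetilde F$ has the form \eqref{eqn:lift}. Hence $c$ is a coboundary and $u_\kf=0$.

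Conversely, suppose that $u_\kf=0$, and take for $F$ a bounded below complex of injectives. The complex $(C^{\bullet,\bullet,r},D_0)$ computes $\prod_k\Ext^*(F^k,F^{k+r})$, so it is exact in positive degrees. We can therefore solve the first equation of \eqref{eqn:MC}, and then the second. Now $D_0[d,e]=0$, so $[d,e]$ is an $\ko_X$-linear chain map $F\to F[2]$. It vanishes in the derived category, because $D(x+e)=c+[d,e]$. Thus $[d,e]=[d,t]$ for an $\ko_X$-linear map $t$ of degree one. Replacing $e$ by $e-t$ solves \eqref{eqn:MC}.

We obtain a complex $\widetilde F$ with an exact sequence $0\to F\xrightarrow{\epsilon}\widetilde F\to F\to0$, so its cohomology is bounded and coherent. The sequence stays exact under the truncation $\tau_{\le n}$ for $n\gg0$. Hence $\widetilde\kf=\tau_{\le n}\widetilde F$ is a bounded complex of $R$-flat modules, and $\iota^*\widetilde\kf\cong\kf$.

It remains to see that $\widetilde\kf$ is perfect. Locally, resolve it by a bounded above complex $P$ of finite free $\ka$-modules, and let $\kn=\mathrm{coker}(P^{m-1}\to P^m)$ for $m\ll0$. Since $P/\epsilon P$ represents $\kf$ and $X$ is smooth, $\kn$ is $R$-flat and $\kn/\epsilon\kn$ is locally free. Lifting a local basis shows that $\kn$ is locally free.
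\end{proof}

\end{document}
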